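\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kos}{\mathcal K}
\newcommand{\Tot}{\mathcal T}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Computing Minimal Presentations of $d$-Parameter\\ Persistent Homology with the Optimal Exponent}
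\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many computations in multiparameter topological data analysis start from a minimal presentation. We determine the exponent of the cost of computing one, for every number $d\geq 4$ of parameters. The input is a chain complex $X\to Y\to Z$ of free $\Z^d$-graded $K[x_1,\ldots,x_d]$-modules of total rank $n$, over any field $K$. For each fixed $d\geq 3$, we compute a minimal presentation of the homology, cycles representing its generators, and all multigraded Betti numbers in $O(n^d)$ time. For $d\geq 4$, we construct inputs for which every minimal presentation has $n^d/(\log n)^{O(1)}$ non-zero entries, although it has only $O(n^{d-1})$ rows and columns. The running time is therefore unconditionally optimal up to a polylogarithmic factor. If the cycles count as part of the output, it is optimal up to a constant factor for all $d\geq 3$.
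\end{abstract}

\section{Introduction}

\subsection{Persistence Modules and the Cost of a Minimal Presentation}
Fix a field $K$ and put $S=K[x_1,\ldots,x_d]$. By a \emph{$d$-parameter persistence module} we mean a finitely generated $\Z^d$-graded $S$-module. In topological data analysis, such a module $M$ appears as the homology of a simplicial complex filtered by $d$ parameters \cite{CZ}. It does not come with generators and relations. What one has, if necessary after applying a construction of \cite{CSV}, is a chain complex of free persistence modules
\begin{equation}\label{eq:input}
X\xrightarrow{f}Y\xrightarrow{g}Z,\qquad M=\ker g/\im f.
\end{equation}
We call $n=|X|+|Y|+|Z|$ the \emph{size} of this complex, where $|\cdot|$ is the rank. The task is to turn \eqref{eq:input} into a minimal presentation of $M$.

For $d=2$, Lesnick and Wright \cite{LW} did this in $O(n^3)$ time and $O(n^2)$ memory, and they closed their paper by asking about three parameters. Dey, Lavrenko, and Mukherjee \cite{DLM} have lowered the time for $d=2$ to that of matrix multiplication, and have given a reduction in the other direction. Both algorithms use the freeness of $\ker g$.

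For $d\geq 3$, the module $\ker g$ is usually not free. It can require on the order of $n^{d-1}$ generators, and the relations among them must also be found. For $d=3$, Dey and Varshney \cite{DV} compute a presentation in $O(n^5)$ time and a minimal presentation in $O(n^6)$ time. For general $d$, Dey and Xin \cite{DX} give the bound $O(n^{2d+1})$ for computing a presentation.

\subsection{Our Contributions}
Throughout, $d$ is fixed and implied constants may depend on it. Field operations, comparisons of grades, and operations on indices have unit cost. Matrices are output as lists of non-zero entries. We make no genericity assumption on the grades.

\begin{theorem}\label{thm:upper}
Let $d\geq 3$. Given a complex \eqref{eq:input} of size $n$, one can compute deterministically in $O(n^d)$ time a minimal presentation of $M$, a cycle in $Y$ representing each of its generators, and all multigraded Betti numbers of $M$. The presentation has $O(n^{d-1})$ rows and columns, and each column has at most $dn$ non-zero entries.
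\end{theorem}

Minimal presentations are unique only up to changes of basis. Since there are just $O(n^{d-1})$ relations, one might hope that well-chosen bases make a typical relation short, and that the exponent can be lowered to $d-1$. Our second theorem rules this out for $d\geq 4$.

\begin{theorem}\label{thm:lower}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] Let $d\geq 4$ and let $K$ be any field. There is a complex \eqref{eq:input} of size at most $n$ such that every minimal presentation of $M$ has at least $n^d/(\log n)^{c}$ non-zero entries, where $c$ depends only on $d$.
\item[(ii)] Let $d\geq 3$ and let $K$ be any field. There is a complex \eqref{eq:input} of size at most $n$ such that any homogeneous cycles generating $M$ have $\Omega(n^d)$ non-zero entries in total.
\item[(iii)] Let $d\geq 4$, and fix $\varepsilon>0$ and a finite prime field $K$. There is a $d$-parameter filtration of a simplicial complex with at most $n$ simplices, each entering at a single grade, such that every minimal presentation of its second homology module has $\Omega(n^{d-\varepsilon})$ non-zero entries.
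\end{enumerate}
\end{theorem}

These are bounds on the size of the output, so they need no hardness hypothesis. For $d\geq 4$, the exponent of the minimal presentation problem is thus exactly $d$.

\paragraph{The Algorithm}
We never reduce a matrix whose columns are all of the generators. Instead, we work on the grid formed by the first $d-1$ parameters. Small Koszul complexes attached to the points of this grid tell us which generators and relations are needed. The expensive part is to write each relation in terms of the chosen generators. We do this by subdividing the grid into dyadic boxes. Our vectors are normalized so that, within a box, essentially only those associated with its boundary need to be updated.

\paragraph{The Lower Bound}
A row of a presentation matrix can be viewed as an assignment of scalars to the generators, and its non-zero entries mark the relations which the assignment violates. When $d\geq 4$, one can enlarge a module so that a given relation becomes the sum of $d$ new relations, in many disjoint ways. One violated relation then forces many. Iterating this naively makes the input as large as the number of violations. We avoid that by letting about $L^{d-1}$ copies of the previous stage share a space whose dimension is that of $O(L)$ copies. After $O(\log\log n)$ stages, a single row has nearly $n^{d-1}$ non-zero entries, and we can arrange for $n$ rows to behave in this way.

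\subsection{Other Related Work}
The practical performance of the algorithm of \cite{LW} was improved by Kerber and Rolle \cite{KR}, and a cohomological approach was developed by Bauer, Lenzen, and Lesnick \cite{BLL}. For homology in degree zero, Luo, Morozov, and Scoccola \cite{LMS} compute minimal presentations in quadratic time over any poset. Gr\"obner basis methods for arbitrary $d$ were studied by Carlsson, Singh, and Zomorodian \cite{CSZ} and by Skryzalin \cite{Sk}. Bender, G\"afvert, and Lesnick \cite{BGL} have announced a Gr\"obner basis algorithm for minimal presentations; we have not seen a detailed analysis of it. The closest precedent we know for Theorem~\ref{thm:lower} is a construction of Tchernev, extended in \cite[Section 3.1]{LW}, which bounds from below the number of terms in a Gr\"obner basis in two parameters.

Several of our tools are standard. Koszul complexes have been used to study Betti numbers of persistent homology in, e.g., \cite{GL}. The elimination order of Section~\ref{sec:expand} is in the spirit of nested dissection \cite{George}. The description of reflexive multigraded modules by vector spaces with several filtrations goes back to Klyachko \cite{Kly}; see also Perling \cite{Per}.

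\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and recalls how Koszul homology determines a minimal presentation. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower}, which is independent of Section~\ref{sec:alg}, proves Theorem~\ref{thm:lower}. Section~\ref{sec:discussion} lists what our results leave unresolved.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}
Integer vectors are ordered coordinatewise. We write $e_i$ for the $i^{\mathrm{th}}$ unit vector, $e_J=\sum_{i\in J}e_i$, and $\one=(1,\ldots,1)$. The \emph{height} $\hgt(z)$ of $z\in\Z^d$ is the sum of its coordinates.

The \emph{pivot} of a non-zero vector in $K^m$ is the index of its last non-zero entry. The pivots of a subspace $V\subset K^m$ are the pivots of its non-zero vectors. There are $\dim V$ of them, and restriction to these indices is an isomorphism from $V$ to $K^{\dim V}$.

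\subsection{The Input and the Output}
As in \cite{LW}, a morphism of free modules with chosen homogeneous bases is stored as a matrix over $K$, whose rows and columns are labeled by the grades of the basis elements. The input consists of two such matrices $[f]$ and $[g]$. We identify $Y_z$ with the span in $K^{|Y|}$ of the basis elements of grade at most $z$, so that the structure maps of $Y$ are inclusions. We do the same for other free modules and their submodules.

A \emph{minimal presentation} of $M$ is an exact sequence $F_1\to F_0\to M\to 0$ with $F_0$ and $F_1$ free, in which a basis of $F_0$ maps to a minimal generating set of $M$, and a basis of $F_1$ maps to a minimal generating set of $\ker(F_0\to M)$. We use the same name for the matrix of $F_1\to F_0$ with respect to any homogeneous bases.

\subsection{Minimal Presentations from Koszul Homology}
The \emph{Koszul complex} $\Kos(M)$ has terms
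\[\Kos_k(M)_z=\bigoplus_{J\subset\{1,\ldots,d\},\ |J|=k}M_{z-e_J},\]
and its differentials are alternating sums of structure maps. Its homology is $\Tor_k^S(M,K)$; see \cite[Chapter 17]{Eis}. The \emph{Betti numbers} of $M$ are $\beta_k^M(z)=\dim H_k(\Kos(M))_z$. By Nakayama's lemma, homogeneous elements generate $M$ minimally exactly when they give a basis of $H_0(\Kos(M))$.

\begin{lemma}\label{lem:koszul}
Let $F_0\to M$ send a basis to a minimal generating set. For each $z$, choose cycles $(v_1,\ldots,v_d)\in\Kos_1(M)_z$ representing a basis of $H_1(\Kos(M))_z$, and lift each $v_i$ to some $\tilde v_i\in (F_0)_{z-e_i}$. Then the vectors $\tilde v_1+\cdots+\tilde v_d\in (F_0)_z$ are the columns of a minimal presentation of $M$.
\end{lemma}

\begin{proof}
Let $\Omega=\ker(F_0\to M)$. We have $H_1(\Kos(F_0))=0$, and $H_0(\Kos(F_0))\to H_0(\Kos(M))$ is an isomorphism. Hence the connecting map $H_1(\Kos(M))\to H_0(\Kos(\Omega))$ is an isomorphism. It sends the class of $(v_1,\ldots,v_d)$ to the class of $\sum_i\tilde v_i$.
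\end{proof}

\section{Computing a Minimal Presentation}\label{sec:alg}
In this section $d\geq 3$. We may assume that the $i^{\mathrm{th}}$ coordinates of the grades of the basis elements of $X$ and $Y$ form an interval $\{1,\ldots,k_i\}$. Indeed, renumbering the coordinates in an order-preserving way changes only the labels of the output.

We write a grade as $z=(y,t)$, with \emph{position} $y\in\Z^{d-1}$ and \emph{time} $t\in\Z$. The \emph{grid} is $\prod_{i<d}\{0,\ldots,k_i\}$, and a grid point $y\geq\one$ is a \emph{cell}. The \emph{edge} $(y,i)$ joins the grid points $y-e_i$ and $y$. Its \emph{weight} $\nu(y,i)\geq 1$ is the number of basis elements of $X$ and $Y$ whose grade has $i^{\mathrm{th}}$ coordinate $y_i$. The weights along a grid line sum to at most $n$, so
\begin{equation}\label{eq:weights}
\sum_{\text{cells }y}\nu(y,i)\,\nu(y,j)\leq n^{d-1}\qquad(i\neq j).
\end{equation}
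For each cell $y$, fix a direction $j(y)<d$ minimizing $\nu(y,\cdot)$, and call the minimum $\nu(y)$. By \eqref{eq:weights}, $\sum_y\nu(y)^2\leq n^{d-1}$.

\subsection{Kernel Computation Along the Edges of the Grid}
Let $P=\ker g$, and for a grid point $y$, let $P_y=\bigcup_tP_{(y,t)}\subset K^{|Y|}$. This space is zero unless $y$ is a cell. Order the basis of $Y$ by time. Then a non-zero $v\in P_y$ lies in $P_{(y,t)}$ exactly when its pivot has time at most $t$.

Let $\Pi(y)$ be the set of pivots of $P_y$; it grows with $y$. We say that $v\in K^{|Y|}$ is \emph{$y$-reduced} if it vanishes at all indices in $\Pi(y)$.

A \emph{graded cycle} is a vector $v$ together with a grade $z$ such that $v\in P_z$. A set of graded cycles with positions at most $y$ is \emph{adapted} to the edge $(y,i)$ if, for every $t$, its members of time at most $t$ form a basis of $P_{(y,t)}$ modulo $P_{(y-e_i,t)}$.

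Let $\res_{y,i}$ be the map which keeps only the entries indexed by basis elements with $i^{\mathrm{th}}$ coordinate $y_i$. Its kernel on $P_{(y,t)}$ is $P_{(y-e_i,t)}$. So an adapted set has at most $\nu(y,i)$ members, and linear algebra in $P_y/P_{y-e_i}$ can be done on vectors of length at most $\nu(y,i)$.

\begin{proposition}\label{prop:edges}
In $O(n^d)$ time, one can compute for every edge $(y,i)$ an adapted set $E(y,i)$ of $(y-e_i)$-reduced vectors, whose pivots are the elements of $\Pi(y)\setminus\Pi(y-e_i)$.
\end{proposition}

\begin{proof}
We first break ties. For each $i<d$, number the basis elements of $Y$ in non-decreasing order of their $i^{\mathrm{th}}$ coordinates. Each basis element $b$ thus receives a point $\hat b\in\{1,\ldots,|Y|\}^{d-1}$. For $u\in\{0,\ldots,|Y|\}^{d-1}$, let $V_u\subset K^{|Y|}\oplus K^{|Z|}$ be the span of the vectors $b^+=(b,[g]b)$ with $\hat b\leq u$. The coordinates of $Z$ come last.

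Call an edge $(u,i)$ of this finer grid \emph{live} if some $b$ satisfies $\hat b\leq u$ and $\hat b_i=u_i$. Then $b$ is unique and $V_u=V_{u-e_i}\oplus\langle b^+\rangle$. For other edges, $V_u=V_{u-e_i}$. For a live edge, let $c(u,i)$ be the unique vector of $b^++V_{u-e_i}$ which vanishes at the pivots of $V_{u-e_i}$. Its pivot is the one pivot of $V_u$ which is not a pivot of $V_{u-e_i}$.

We compute these vectors in lexicographical order of $u$. If $u\neq\hat b$, choose $l$ with $u_l>\hat b_l$. Then $l\neq i$ and $(u-e_l,i)$ is live. If $(u-e_i,l)$ is not live, then $c(u,i)=c(u-e_l,i)$. Otherwise, both $c(u-e_l,i)$ and $c(u-e_i,l)$ vanish at the pivots of $V_{u-e_i-e_l}$. We then obtain $c(u,i)$ by subtracting from the first vector the multiple of the second which clears the pivot of the second. This takes $O(n)$ time.

If $u=\hat b$, we start from $b^+$ and follow a monotone path from $0$ to $u-e_i$, using the vector of each live edge to clear its pivot. No step disturbs an earlier one. This takes $O(n^2)$ time and happens $O(n)$ times. The total is $O(n^d+n^3)=O(n^d)$.

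Finally, an edge $(y,i)$ of the original grid corresponds to a segment of the finer grid. A vector of $V_u$ whose pivot is a coordinate of $Y$ has the form $(v,0)$ with $[g]v=0$. Let $E(y,i)$ consist of the vectors $v$ arising in this way from the $c(u,i)$ on the segment, and give each the position $y$ and the time of its pivot. These vectors are $(y-e_i)$-reduced and have the stated pivots, so they form an adapted set.
\end{proof}

We also run this procedure on $P'=\ker f$.

\subsection{Computing Generators, Koszul Cycles, and Betti Numbers}

\begin{proposition}\label{prop:tor}
In $O(n^d)$ time, one can compute all Betti numbers of $M$, together with
\begin{enumerate}
\item[(a)] graded cycles whose classes generate $M$ minimally, and
\item[(b)] for each $z$, tuples $(v_1,\ldots,v_d)$ with $v_i\in P_{z-e_i}$, whose images in $\Kos_1(M)_z$ represent a basis of $H_1(\Kos(M))_z$.
\end{enumerate}
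There are $O(\nu(y))$ generators and tuples with position $y$. Each generator with position $y$ is $(y-\one)$-reduced. So is each entry of a tuple with position $y$, apart from at most $n$ exceptional tuples in all.
\end{proposition}

\begin{proof}
The sequence $0\to P'\to X\to P\to M\to 0$ is exact. Hence the total complex $\Tot$ of $\Kos(P')\to\Kos(X)\to\Kos(P)$ maps quasi-isomorphically to $\Kos(M)$. A $1$-cycle of $\Tot_z$ is a tuple $(v_1,\ldots,v_d;\chi)$ with
\[v_i\in P_{z-e_i},\qquad \chi\in X_z,\qquad v_1+\cdots+v_d+f\chi=0.\]

Homology occurs only at grades whose position is a cell. Fix a cell $y$, and put $j=j(y)$, $\nu=\nu(y)$, and $I=\{1,\ldots,d-1\}\setminus\{j\}$. For $W\in\{P',X,P\}$, the structure maps are inclusions and $W_{z-e_j}\cap W_{z-e_d}=W_{z-e_j-e_d}$. Thus the Koszul complex of $W$ in $x_j,x_d$ resolves $\bar W=W/(x_j,x_d)W$. It follows that $\Tot$ projects quasi-isomorphically onto the total complex $\bar\Tot$ formed from the Koszul complexes of $\bar P'$, $\bar X$, and $\bar P$ in the variables $x_i$, $i\in I$.

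For $J\subset I$, the members of $E(y-e_J,j)$ of time $t$ form a basis of $\bar P_{(y-e_J,t)}$, and similarly for $\bar P'$. A basis of $\bar X_{(y-e_J,t)}$ is given by the basis elements of $X$ with position at most $y-e_J$, with $j^{\mathrm{th}}$ coordinate $y_j$, and with time $t$. So the complex $\bigoplus_t\bar\Tot_{(y,t)}$ has dimension $O(\nu)$. Using the restriction maps, we find its differentials and homogeneous bases of its homology in $O(n\nu+\nu^3)$ time. This gives the Betti numbers with position $y$. For (a), we take members of $E(y,j)$ forming a basis of $H_0$.

For (b), let $((\bar v_i)_{i\in I};\chi)$ be one of the chosen $1$-cycles in $\bar\Tot_z$, where $z=(y,t)$. A basis element occurring in $\chi$ whose grade is not $z$ lies in $\bar X_{z-e_i}$ for some $i\in I$, and can be removed by adding a boundary. We may therefore assume that $\chi$ is a combination of basis elements of grade exactly $z$. After Gaussian elimination among the cycles of grade $z$, we may also assume that their non-zero components $\chi$ are linearly independent. Then at most $|X|$ cycles in all have $\chi\neq 0$; these will be the exceptional ones.

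Lift each $\bar v_i$ to a combination $v_i$ of the members of $E(y-e_i,j)$ of time $t$. The vector $w=-f\chi-\sum_{i\in I}v_i\in P_z$ vanishes in $\bar P_z$. Modulo $P_{z-e_j}$, it is therefore a combination $v_d$ of members of $E(y,j)$ of time less than $t$. Put $v_j=w-v_d$. Then $(v_1,\ldots,v_d;\chi)$ is a cycle of $\Tot_z$ lifting the given one. If $\chi=0$, every $v_i$ is a combination of $(y-\one)$-reduced vectors.

There are $O(\nu)$ cycles to lift, and each takes $O(n\nu)$ time. The cell thus costs $O(n\nu^2)$, and the total is $O(n^d)$ by \eqref{eq:weights}.
\end{proof}

\subsection{Assigning Generators to Edges}
Let $\mathcal G$ consist of the generators of Proposition~\ref{prop:tor}(a) and the columns of $[f]$, each with its grade. Then $\mathcal G$ generates $P$. We need adapted sets drawn from $\mathcal G$, with some control over where their members come from.

\begin{proposition}\label{prop:assign}
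In $O(n^d)$ time, one can choose for every edge $(y,i)$ an adapted set $G(y,i)\subset\mathcal G$ such that
\begin{itemize}
\item[$(*)$] each member of $G(y,i)$ has position $y$ or belongs to $G(y-e_l,l')$ for some $l\neq l'$.
\end{itemize}
\end{proposition}

\begin{proof}
If $y$ is not a cell, take $G(y,i)=\emptyset$. We treat the cells in lexicographical order. With $j=j(y)$, we select $G(y,j)$ from the candidates
\[\{q\in\mathcal G\mid q\text{ has position }y\}\ \cup\ \bigcup_{l\neq j}G(y-e_l,j).\]
Then for each $i\neq j$, we select $G(y,i)$ from the candidates $G(y-e_j,i)\cup G(y,j)$. This ensures $(*)$.

In both cases, for every $t$, the candidates of time at most $t$ span the relevant quotient of $P_{(y,t)}$. In the first case, this holds because $P_{(y,t)}$ is spanned by the spaces $P_{(y-e_l,t)}$ and the members of $\mathcal G$ with position $y$ and time at most $t$. In the second case, the candidates span $P_{(y,t)}$ even modulo $P_{(y-e_i-e_j,t)}$. So it suffices to select candidates whose restrictions are independent, without changing, for any $t$, the span of the restrictions of those of time at most $t$.

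We insert candidates one at a time. For an edge $(y,i)$, we maintain a basis of the codomain of $\res_{y,i}$, consisting of the restrictions of the selected candidates and some auxiliary vectors. We also maintain the inverse of its matrix. To insert $q$, expand its restriction in this basis. If an auxiliary vector occurs, replace that vector by $q$. Otherwise, if a selected candidate of time later than that of $q$ occurs, replace a latest one by $q$. Otherwise discard $q$. An insertion preserves the required property and takes $O(\nu(y,i)^2)$ time.

For $G(y,j)$, we start from the empty selection and make $O(\nu(y))$ insertions. For $G(y,i)$ with $i\neq j$, we start from a copy of the data for $G(y-e_j,i)$ and make at most $\nu(y,j)$ insertions. The cell costs $O\bigl(n\sum_{i\neq j}\nu(y,i)\nu(y,j)\bigr)$, and \eqref{eq:weights} completes the proof.
\end{proof}

\subsection{Writing the Relations in Terms of the Generators}\label{sec:expand}
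A \emph{query} is an entry $v_i$ of a tuple from Proposition~\ref{prop:tor}(b), regarded as a graded cycle of grade $z-e_i$. Its \emph{home} is the position of $z$. There are $O(n^{d-1})$ queries. We must express each of them as a combination of members of $\mathcal G$ of smaller or equal grade, spending $O(n)$ time per query on average.

\paragraph{Boxes}
For a grid point $y$, let $\sigma_i(y)\in\{0,\ldots,n\}$ be the number of basis elements of $X$ and $Y$ with $i^{\mathrm{th}}$ coordinate at most $y_i$. Let $L$ range over the powers of $2$ with $1\leq L\leq 2n$. An \emph{$L$-box} is a non-empty fiber of the map $y\mapsto(\lfloor\sigma_i(y)/L\rfloor)_{i<d}$. It is a product of intervals, and its least point is its \emph{corner}. An edge is \emph{inside} a box if both of its endpoints are. There are $O((n/L)^{d-1})$ $L$-boxes. Along a grid line, an $L$-box has at most $L$ points, and the edges inside it have total weight less than $L$.

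The boxes form a tree, in which the parent of an $L$-box is the $2L$-box containing it. The root is the whole grid, and the leaves are single points. Let $R$ be an $L$-box with corner $a$, whose parent $R'$ has corner $a'$. Choose a monotone path from $a'$ to $a$, and let $\Delta(R)$ be the union of the sets $G(y,i)$ along it. The path is inside $R'$, so $|\Delta(R)|=O(L)$. Define $Q(R)=Q(R')\cup\Delta(R)$, starting from the empty set at the root. By adaptedness,
\begin{equation}\label{eq:frame}
\text{the members of $Q(R)$ of time at most $t$ form a basis of $P_{(a,t)}$.}
\end{equation}
We regard $Q(R)$ as a matrix. Every $v\in K^{|Y|}$ can be written uniquely as
\[v=r_R(v)+Q(R)\,\xi_R(v),\qquad\text{with $r_R(v)$ an $a$-reduced vector.}\]
If $R$ is a leaf and $v$ is a query with position $a$, then by \eqref{eq:frame}, $\xi_R(v)$ is the expression we want.

\paragraph{Active Items}
The \emph{items} of $R$ are the queries with position in $R$ and the members of the sets $G(y,i)$ for edges inside $R$. Items of $R$ and members of $\Delta(R)$ are items of $R'$. An item is \emph{inactive} in $R$ if it is
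\begin{itemize}
\item a generator from Proposition~\ref{prop:tor}(a) with position at least $a+\one$, or
\item a query from a non-exceptional tuple with home at least $a+\one$.
\end{itemize}
Otherwise it is \emph{active}. By Proposition~\ref{prop:tor}, an inactive item $v$ is $a$-reduced. Thus $r_R(v)=v$ and $\xi_R(v)=0$, and nothing needs to be computed. The same formulas hold for all items at the root. We visit the other boxes from the top down and apply Algorithm~\ref{alg:expand}. Square brackets denote restriction to a set of rows.

\begin{algorithm}[h]
\caption{$\mathsf{Expand}$: Passes from a Box $R'$ to a Child $R$}\label{alg:expand}
\footnotesize
\begin{algorithmic}[1]
\Require $r_{R'}(v)$ and $\xi_{R'}(v)$ for the active items $v$ of $R'$
\Ensure $r_R(v)$ and $\xi_R(v)$ for the active items $v$ of $R$
\State $\Lambda\leftarrow\Pi(a)\setminus\Pi(a')$, read from the sets $E(y,i)$ along the path from $a'$ to $a$
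\State $A\leftarrow$ the matrix with columns $r_{R'}(q)$, for $q\in\Delta(R)$
\State $\Xi\leftarrow$ the matrix with columns $\xi_{R'}(q)$, for $q\in\Delta(R)$
\ForAll{active items $v$ of $R$, simultaneously,}
\State $\eta\leftarrow A[\Lambda]^{-1}\,r_{R'}(v)[\Lambda]$
\State $r_R(v)\leftarrow r_{R'}(v)-A\eta$
\State $\xi_R(v)\leftarrow(\xi_{R'}(v)-\Xi\eta,\ \eta)$
\EndFor
\end{algorithmic}
\end{algorithm}

To see that $\mathsf{Expand}$ is correct, note that the columns of $A$ are a basis of the space of $a'$-reduced vectors in $P_a$. Hence $A[\Lambda]$ is invertible. The vector computed in line 6 vanishes on $\Pi(a')$ and on $\Lambda$, so it is $a$-reduced. Since $A=\Delta(R)-Q(R')\Xi$, the vectors of lines 6 and 7 satisfy $v=r_R(v)+Q(R)\xi_R(v)$.

\begin{lemma}\label{lem:active}
The number of active items, summed over all $L$-boxes, is $O(n^{d-1}/L)$.
\end{lemma}

\begin{proof}
Note that $n=O(n^{d-1}/L)$, as $d\geq 3$. Each query is an item of exactly one $L$-box, and $O(n)$ queries come from exceptional tuples. Consider any other query, with home $y$, which is active in a box with corner $a$. Then $a\leq y$, and $y_l=a_l$ for some $l$. Given $l$, this leaves $O(n/L)$ values for $y_l$. The number of queries with home $y$ is $O(\nu(y,l'))$ for any fixed $l'\neq l$. Summing over $y_l$, $y_{l'}$, and the other $d-3$ coordinates gives $O((n/L)\cdot n\cdot n^{d-3})$.

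Now let $R$ be an $L$-box with corner $a$. Call an edge $(y,i)$ inside $R$ a \emph{face edge} if $y_l=a_l$ for some $l$; necessarily $l\neq i$. The face edges have total weight $O(L\cdot L^{d-3})$. If $(y,i)$ is inside $R$ and is not a face edge, then $y\geq a+\one$, and all edges $(y-e_l,l')$ with $l\neq l'$ are inside $R$. By $(*)$ and induction on $y$, a member of $\mathcal G$ which is an item of $R$ therefore belongs to the set of a face edge, or has its position in $R$ and at least $a+\one$. Items of the first kind number $O((n/L)^{d-1}L^{d-2})$ over all $L$-boxes. An item of the second kind is active only if it is a column of $[f]$, and each column has its position in just one $L$-box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We apply Propositions~\ref{prop:edges}, \ref{prop:tor}, and \ref{prop:assign}, and then run $\mathsf{Expand}$ on the tree of boxes. Listing the items and deciding which are active takes $O(n^{d-1})$ time for each value of $L$.

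Consider an $L$-box with $k$ active items. Inverting $A[\Lambda]$ takes $O(L^3)$ time. The other steps amount to a constant number of products of an $O(n)\times O(L)$ matrix with an $O(L)\times k$ matrix. We cut these into $L\times L$ blocks and use Strassen's algorithm \cite{Str}, which multiplies two blocks in $O(L^\alpha)$ time over any field, with $\alpha=\log_27$. The products then cost $O(n(k+L)L^{\alpha-2})$. By Lemma~\ref{lem:active} and since $d\geq 3$, the sum of $k+L$ over all $L$-boxes is $O(n^{d-1}/L)$. So all $L$-boxes together cost
\[O\bigl(n^dL^{\alpha-3}+n^{d-1}L\bigr).\]
As $\alpha<3$, the sum over all $L$ is $O(n^d)$.

At the leaves, each query $v_i\in P_{z-e_i}$ has been written as a combination of at most $n$ members of $\mathcal G$ of grade at most $z-e_i$. Discarding the coefficients of the columns of $[f]$ gives a lift $\tilde v_i$ as in Lemma~\ref{lem:koszul}. Adding the $d$ lifts from each tuple gives the columns of a minimal presentation. There are $O(\sum_y\nu(y))=O(n^{d-1})$ rows and columns.
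\end{proof}

\begin{remark}
With ordinary matrix multiplication, the same algorithm takes $O(n^d\log n)$ time.
\end{remark}

\section{Modules Whose Minimal Presentations Are All Large}\label{sec:lower}

\subsection{Filtered Spaces}
A \emph{filtered space} is a finite-dimensional vector space $N$ with $d$ increasing filtrations $(N^i_s)_{s\in\Z}$, $1\leq i\leq d$, each running from $0$ to $N$. Subspaces and quotients carry the induced filtrations. The spaces
\[N_z=N^1_{z_1}\cap\cdots\cap N^d_{z_d},\qquad z\in\Z^d,\]
and their inclusions form a persistence module, which we also denote by $N$. A linear map $\phi:N\to N'$ has \emph{degree} $z$ if $\phi(N^i_s)\subset (N')^i_{s+z_i}$ for all $i$ and $s$.

Given a matrix with column labels in $\Z^d$, filter its domain by letting the $i^{\mathrm{th}}$ filtration at $s$ be spanned by the coordinates whose label has $i^{\mathrm{th}}$ entry at most $s$. The matrix is a \emph{model} of $N$ if its kernel is isomorphic to $N$ as a filtered space. Giving all rows a sufficiently low label turns a model into a complex \eqref{eq:input} with $X=0$ and $M\cong N$.

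\paragraph{Twisted Sums}
Let $T$ and $W$ be filtered spaces, and let $\theta_1,\ldots,\theta_d:W\to T$ be arbitrary linear maps. Define $T\rtimes_\theta W$ to be $T\oplus W$ with the filtrations
\[(T\rtimes_\theta W)^i_s=\{(v+\theta_iw,\,w)\mid v\in T^i_s,\ w\in W^i_s\}.\]
These induce the given filtrations on the subspace $T$ and the quotient $W$. Conversely, any filtered space $N$ with a subspace $U$ has the form $U\rtimes_\theta(N/U)$. To see this, split $N$ as a vector space, and for each $i$ choose a section $(\theta_i,\mathrm{id})$ of the quotient map which preserves the $i^{\mathrm{th}}$ filtration. The definition also gives the following:
\begin{itemize}
\item[$(**)$] If $\phi:U\to T$ and $\iota:A\to W$ have degree $z$, and $\Theta_i\iota=\phi\theta_i$ for all $i$, then the map $\phi\oplus\iota:U\rtimes_\theta A\to T\rtimes_\Theta W$ has degree $z$.
\end{itemize}

\begin{lemma}\label{lem:model}
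A model of $W$ extends to a model of $T\rtimes_\theta W$ by adding $d\dim T$ unknowns and $(d-1)\dim T$ equations. In particular, every filtered space $N$ has a model with $O(\dim N)$ rows and columns.
\end{lemma}

\begin{proof}
Choose $b\in\Z$ below all jumps of all filtrations. For each $i$, introduce an unknown vector $v_i\in T$, written in a basis compatible with the $i^{\mathrm{th}}$ filtration. A basis vector entering this filtration at $s$ gets the label with $i^{\mathrm{th}}$ entry $s$ and all other entries $b$. Impose the equations $v_i+\theta_iw=v_{i+1}+\theta_{i+1}w$ for $i<d$. Then $(v_1,\ldots,v_d,w)\mapsto(v_1+\theta_1w,w)$ is an isomorphism of filtered spaces from the solution space to $T\rtimes_\theta W$. For the last statement, take $W=0$.
\end{proof}

\paragraph{A Small Space with Many Generators}
Fix pairwise coprime polynomials $\rho_1,\ldots,\rho_d\in K[\tau]$ of the same degree $\mu=2^{d-2}$. Over any field, one can take suitable powers of the terms of the sequence which starts with $\tau$ and in which each later term is one plus the product of the earlier ones.

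For $L\geq 1$, let $B$ be the space of polynomials of degree at most $\mu(dL+1)$. For $s\leq L$, let $B^i_s$ consist of the multiples of $\rho_i^{L-s}$ in $B$, and for $s>L$, let $B^i_s=B$. Then $\dim B=O(L)$, and $B^i_s=0$ for $s<-(d-1)L-1$. Put
\[C=\{c\in\Z^d\mid \hgt(c)=-1,\ c\leq L\one\},\qquad w_c=\prod_i\rho_i^{L-c_i}\quad(c\in C).\]
Then $|C|=\Theta(L^{d-1})$ and $w_c\notin B^i_{c_i-1}$. Comparing degrees shows that whenever $\hgt(b)\leq-1$,
\begin{equation}\label{eq:B}
B_b=\begin{cases}\langle w_b\rangle&\text{if }b\in C,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
By \eqref{eq:B}, every homogeneous generating set of the module $B$ contains a non-zero multiple of each $w_c$. A functional on $B$ with independent uniformly random coefficients in $\{0,1\}$ is non-zero on a given $w_c$ with probability at least $1/2$. So some functional is non-zero on at least half of the $w_c$. Take a model of $B$ with $O(L)$ rows and columns. Add $L$ unknowns with sufficiently low labels, and $L$ equations setting each of them equal to this functional. The result is again a model of $B$, of size $O(L)$. In it, $\Omega(L^{d-1})$ of the vectors $w_c$ have at least $L$ non-zero entries.
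\end{proof}

\subsection{Amplifiers}
From now on $d\geq 4$. We will control our modules only below a certain height $h$, and we will find all the relations we need at height exactly $h$.

\begin{definition}
A subspace $T$ of a filtered space $N$ is \emph{$h$-pure} if there is a finite family of pairs $(v,y)$, with $v\in N_y$ and $\hgt(y)<h$, such that whenever $\hgt(z)<h$, the classes of the vectors $v$ with $y\leq z$ form a basis of $(N/T)_z$. We call such a family a \emph{witness}. If the zero subspace is $h$-pure, we say that $N$ is \emph{$h$-free}.
\end{definition}

An $h$-pure subspace is $h'$-pure for all $h'\leq h$. Purity is also transitive. Indeed, for $U\subset T\subset N$, the sequence
\[0\to(T/U)_z\to(N/U)_z\to(N/T)_z\]
is exact, because $(N^i_s+U)\cap T=T^i_s+U$. So the union of witnesses for $U\subset T$ and $T\subset N$ is a witness for $U\subset N$.

\begin{definition}
An \emph{$h$-functional} on $N$ is a family of linear maps $\lambda_z:N_z\to K$, for $\hgt(z)<h$, such that $\lambda_z$ extends $\lambda_y$ whenever $y\leq z$. It \emph{fails} at a grade $z$ of height $h$ if there are $v_i\in N_{z-e_i}$ with
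\[\sum_iv_i=0\qquad\text{and}\qquad\sum_i\lambda_{z-e_i}(v_i)\neq 0.\]
\end{definition}

If $\psi:N\to N'$ has degree $y$, then an $(h+\hgt(y))$-functional $\lambda$ on $N'$ pulls back to an $h$-functional on $N$. If the pullback fails at $z$, then $\lambda$ fails at $z+y$.

For $\ell\geq 1$, let $U_\ell$ be spanned by $u_1,\ldots,u_d$, subject only to $\sum_iu_i=0$. Its $i^{\mathrm{th}}$ filtration is $0$ for $s<-\ell$, is $\langle u_i\rangle$ for $-\ell\leq s<0$, and is $U_\ell$ for $s\geq 0$. A map $U_\ell\to T$ of degree $z$ is the same thing as a choice of vectors $t_i\in T_{z-\ell e_i}$ with $\sum_it_i=0$.

\begin{definition}
Let $-\ell<h\leq 0$. An \emph{amplifier} with parameters $(\ell,h)$ and \emph{gain} $m$ is a filtered space $N$, containing $U_\ell$ as a filtered subspace, such that
\begin{enumerate}
\item[(A1)] $N^i_s=0$ for all $i$ and all $s<-\ell$;
\item[(A2)] $U_\ell$ is $h$-pure in $N$;
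\item[(A3)] every $h$-functional $\lambda$ on $N$ with $\sum_i\lambda_{-\ell e_i}(u_i)\neq 0$ fails at $m$ or more grades.
\end{enumerate}
\end{definition}

For example, $U_1$ is an amplifier with parameters $(1,0)$ and gain $1$.

\begin{proposition}\label{prop:dense}
Let $N$ be an amplifier with gain $m$, and let $r\geq 1$. There is a filtered space $N^*$ of dimension at most $\dim N+r$ such that every minimal presentation of $N^*$ has at least $rm$ non-zero entries.
\end{proposition}

\begin{proof}
Let $T$ have basis $p_1,\ldots,p_r,t_2$. Put $t_1=\sum_jp_j$, $t_3=-t_1-t_2$, and $t_i=0$ for $i>3$. Give $p_j$ the grade
\[\gamma_j=-(\ell+j)e_1-(r-j)e_4,\]
and give $t_2$ and $t_3$ the grades $-\ell e_2$ and $-\ell e_3$. The $\gamma_j$ are pairwise incomparable. Let $T^i_s$ be spanned by those of these $r+2$ graded vectors whose grade has $i^{\mathrm{th}}$ coordinate at most $s$.

For $s\geq 0$, we have $T^i_s=T$. For $s<0$, the space $T^i_s$ lies in $\langle p_1,\ldots,p_r\rangle$ if $i\in\{1,4\}$, lies in $\langle t_i\rangle$ if $i\in\{2,3\}$, and is zero otherwise. These three subspaces intersect pairwise in zero. Hence, whenever $z$ has a negative coordinate, the graded vectors of grade at most $z$ form a basis of $T_z$. In particular, $T$ is $0$-free.

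The map $\phi:U_\ell\to T$, $u_i\mapsto t_i$, has degree $0$. Write $N=U_\ell\rtimes_\theta A$ and let $N^*=T\rtimes_{\phi\theta}A$. By $(**)$, the map $\psi=\phi\oplus\mathrm{id}:N\to N^*$ has degree $0$. It carries a witness for (A2) to a witness that $T$ is $h$-pure in $N^*$. So $N^*$ is $h$-free.

Let $F_1\to F_0\to N^*$ be any minimal presentation, with any homogeneous bases. Below height $h$, the module $N^*$ agrees with a free module, so its first Koszul homology vanishes there. Hence $F_1$ has no basis element of height less than $h$, and $(F_0)_z\to N^*_z$ is an isomorphism whenever $\hgt(z)<h$.

By (A1), $N^*_z=T_z$ when $z_1<-\ell$. Thus $N^*_{\gamma_j}=\langle p_j\rangle$, and $N^*_z=0$ for $z<\gamma_j$. So $F_0$ has a basis element $b_j$ of grade $\gamma_j$, and it maps to a non-zero multiple of $p_j$. Taking the coefficient of $b_j$ defines an $h$-functional $\lambda$ on $N^*$. We have $\lambda_{-\ell e_1}(t_1)\neq 0$. For $i=2,3$, we have $\lambda_{-\ell e_i}(t_i)=0$, since $\gamma_j\not\leq-\ell e_i$. Applying (A3) to the pullback along $\psi$, we find that $\lambda$ fails at $m$ or more grades.

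Let $z$ be such a grade, with vectors $v_1,\ldots,v_d$ showing the failure. Their lifts to $F_0$ sum to a relation of grade $z$ in which $b_j$ has non-zero coefficient. This relation is a combination of columns with labels at most $z$, and these labels equal $z$ because $\hgt(z)=h$. So the row of $b_j$ has a non-zero entry in a column with label $z$. Each of the $r$ rows $b_j$ therefore has at least $m$ non-zero entries.
\end{proof}

\subsection{Splitting a Relation}
The next lemma writes the relation $\sum_ku_k=0$ as a sum of $d$ relations of lower height.

\begin{lemma}\label{lem:split}
Let $o\in\Z^d$ with $o\geq 0$, and let $\hgt(o)<s\leq\ell$. There is a filtered space $\Gamma$ of dimension $\binom d2$ which satisfies \textup{(A1)}, contains $U_\ell$ as an $(\hgt(o)-s)$-pure filtered subspace, and contains vectors $q_{kl}=-q_{lk}\in\Gamma_{o-se_k-se_l}$, for $k\neq l$, such that
\[u_k+\sum_{l\neq k}q_{kl}=0\qquad(1\leq k\leq d).\]
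\end{lemma}

\begin{proof}
Let $\Gamma$ be the space of $1$-cochains of the full simplex on $\{1,\ldots,d\}$, and let $q_{kl}$ be dual to the oriented edge $kl$. Then $u_k=-\sum_{l\neq k}q_{kl}$ is the coboundary of the vertex $k$. The $u_k$ span the space $U$ of coboundaries, and their only relation is $\sum_ku_k=0$. Let $\St_i$ be the span of the $q_{il}$, $l\neq i$. A function whose coboundary lies in $\St_i$ is constant away from $i$, so $\St_i\cap U=\langle u_i\rangle$. Define the $i^{\mathrm{th}}$ filtration to be the chain
\[\langle u_i\rangle\subset\St_i\subset\St_i+U\subset\Gamma,\]
whose terms enter at $-\ell\leq o_i-s<0\leq o_i$, respectively. This induces the filtrations of $U_\ell$ on $U$, and the $q_{kl}$ lie in the stated spaces.

We show that the $q_{kl}$ with $k<l$ form a witness. The coboundary $\delta$ embeds $\Gamma/U$ in the space of $2$-cocycles. The $i^{\mathrm{th}}$ filtration of $\Gamma/U$ becomes $\delta\St_i$ at $o_i-s$ and the whole space at $o_i$. Let $\hgt(z)<\hgt(o)-s$. If some $z_i<o_i-s$, then $(\Gamma/U)_z=0$, and no $q_{kl}$ has grade at most $z$. Otherwise, the set $I=\{i\mid z_i<o_i\}$ has at least two elements, and $q_{kl}$ has grade at most $z$ exactly when $I=\{k,l\}$.

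An element $\omega$ of $(\Gamma/U)_z$ is a $2$-cocycle supported on triangles containing $I$. Choose distinct $k,l\in I$. The cocycle condition on the tetrahedra $klii'$ shows that $\omega(k,l,i)$ is independent of $i\notin\{k,l\}$. So $\omega$ is a multiple of $\delta q_{kl}\neq 0$. This settles the case $|I|=2$. If $I$ has a third element $i$, then since $d\geq 4$, there is some $i'\notin\{k,l,i\}$. The triangle $kli'$ does not contain $I$, so $\omega(k,l,i')=0$ and $\omega=0$.
\end{proof}

\subsection{Sharing Dimensions Between Copies}
We now place a copy of a filtered space $A$ at each point of a dilate of $C$. Tensoring with $B$ does this at the cost of a factor $O(L)$ in dimension. However, we will need to twist the copies independently of each other. We therefore also keep, separately for each copy, the few coordinates on which the twisting depends.

\begin{lemma}\label{lem:share}
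Let $A$ be a filtered space with $A^i_s=0$ for $s<-\ell$, let $\pi:A\to V$ be a linear map, and let $L\geq 1$ and $D>d\ell$ be integers. There are a filtered space $W$ and, for $c\in C$, injections $\iota_c:A\to W$ of degree $Dc$ and linear maps $\pi_c:W\to V$, with the following properties.
\begin{enumerate}
\item[(a)] $\pi_c\iota_c=\pi$, and $\pi_c\iota_{c'}=0$ for $c\neq c'$.
\item[(b)] $\dim W=O(L\dim A+L^{d-1}\dim V)$, and $W^i_s=0$ for $s<-dD(L+1)$.
\item[(c)] If $\hgt(z)\leq-D$, then at most one $c\in C$ satisfies $z\geq Dc-\ell\one$. If there is one, then $W_z=\iota_c(A_{z-Dc})$. Otherwise $W_z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $A\otimes B$ by
\[(A\otimes B)^i_s=\sum_{k\in\Z}A^i_{s-Dk}\otimes B^i_k.\]
Filter $V^C$ by letting its $c^{\mathrm{th}}$ summand enter the $i^{\mathrm{th}}$ filtration at $Dc_i-\ell$. Let $W$ be the subspace of $(A\otimes B)\oplus V^C$ consisting of the pairs $(\xi,(v_c)_c)$ with
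\begin{equation}\label{eq:W}
(\pi\otimes\mathrm{id})(\xi)=\sum_{c\in C}v_c\otimes w_c.
\end{equation}
Let $\pi_c$ be the projection to $v_c$. Let $\iota_c(a)$ have $\xi=a\otimes w_c$, $v_c=\pi(a)$, and all other components zero. Then $\iota_c$ is injective of degree $Dc$, and (a) holds. Property (b) follows from the bounds on $B$ and $C$, since $D((d-1)L+1)+\ell\leq dD(L+1)$.

For (c), define $b\in\Z^d$ by $b_i=\lfloor(z_i+\ell)/D\rfloor$. Then $\hgt(b)\leq(-D+d\ell)/D<0$. The condition $z\geq Dc-\ell\one$ is equivalent to $c\leq b$, and for $c\in C$ this forces $c=b$. Let $(\xi,(v_c)_c)\in W_z$. Then $v_c=0$ for $c\neq b$. Moreover $\xi\in A\otimes B^i_{b_i}$ for each $i$, so $\xi\in A\otimes B_b$. If $b\notin C$, our element is zero by \eqref{eq:B}.

If $b\in C$, then $\xi=a\otimes w_b$ for some $a\in A$, and \eqref{eq:W} gives $v_b=\pi(a)$. So our element is $\iota_b(a)$. For each $i$,
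\[a\otimes w_b\in A^i_{z_i-Db_i}\otimes B+A\otimes B^i_{b_i-1}.\]
Since $w_b\notin B^i_{b_i-1}$, it follows that $a\in A^i_{z_i-Db_i}$. Thus $W_z\subset\iota_b(A_{z-Db})$. The reverse inclusion holds because $\iota_b$ has degree $Db$.
\end{proof}

\subsection{Amplifiers of Nearly Maximal Gain}

\begin{proposition}\label{prop:step}
There is a constant $\kappa\geq 1$, depending only on $d$, with the following property. For every amplifier $N$ with gain $m$ and every integer $L\geq 1$, there is an amplifier $N'$ with gain $\binom{L+d-1}{d-1}m$ and
\[\dim N'\leq\kappa\,(L\dim N+L^{d-1}).\]
\end{proposition}

\begin{proof}
Let $N$ have parameters $(\ell,h)$. Put
\[D=d\ell+1,\qquad s=D(L+1),\qquad\ell'=ds,\qquad h'=h-D.\]
Then $-\ell'<h'\leq-D$. We denote the spanning vectors of $U_{\ell'}$ by $u_k'$. Let $\mathcal O$ be the set of $o\in D\Z^d$ with $o\geq 0$ and $\hgt(o)=DL$. It has $\binom{L+d-1}{d-1}$ elements.

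\emph{Construction.} For each $o\in\mathcal O$, Lemma~\ref{lem:split} gives a space $\Gamma_o=U_{\ell'}\rtimes(\Gamma_o/U_{\ell'})$ with vectors $q^o_{kl}$. Let
\[T=U_{\ell'}\rtimes\bigoplus_{o\in\mathcal O}\Gamma_o/U_{\ell'},\]
where each summand keeps its twisting maps. Each inclusion $\Gamma_o\to T$ has degree $0$. Taking the union of the witnesses shows that $U_{\ell'}$ is $(-D)$-pure in $T$.

For $o\in\mathcal O$ and $1\leq k\leq d$, the point $c(o,k)=(o-se_k)/D$ lies in $C$. Its only negative coordinate is the $k^{\mathrm{th}}$, so it determines $o$ and $k$. For $c=c(o,k)$, define $\phi_c:U_\ell\to T$ by
\[\phi_c(u_k)=u_k',\qquad\phi_c(u_l)=q^o_{kl}\quad(l\neq k).\]
These vectors sum to zero. The map has degree $Dc$, because $q^o_{kl}\in T_{Dc-se_l}\subset T_{Dc-\ell e_l}$ and $-\ell'e_k\leq Dc-\ell e_k$. For all other $c\in C$, let $\phi_c=0$.

Write $N=U_\ell\rtimes_\theta A$. Apply Lemma~\ref{lem:share} to $A$ with $V=(U_\ell)^{\oplus d}$ and $\pi=(\theta_1,\ldots,\theta_d)$, and write $\pi_c=(\pi_{c,1},\ldots,\pi_{c,d})$. Define
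\[\Theta_i=\sum_{c\in C}\phi_c\,\pi_{c,i}:W\to T,\qquad N'=T\rtimes_\Theta W.\]
By Lemma~\ref{lem:share}(a), $\Theta_i\iota_c=\phi_c\theta_i$. So by $(**)$, the map $\psi_c=\phi_c\oplus\iota_c:N\to N'$ has degree $Dc$. The dimension bound and (A1) follow from Lemma~\ref{lem:split} and Lemma~\ref{lem:share}(b).

\emph{Verification of} (A2). Take a witness for $U_\ell\subset N$. By (A1), each of its pairs $(v,y)$ has $y\geq-\ell\one$. Consider all pairs $(\psi_c(v),y+Dc)$ with $c\in C$, and let $\hgt(z)<h'$. Such a pair has grade at most $z$ only if $z\geq Dc-\ell\one$. If no $c$ satisfies this, then $W_z=0$ by Lemma~\ref{lem:share}(c). Otherwise $c$ is unique and $\hgt(z-Dc)<h$, so the pairs of grade at most $z$ give a basis of $\iota_c(A_{z-Dc})=W_z$. Thus $T$ is $h'$-pure in $N'$. By transitivity, so is $U_{\ell'}$.

\emph{Verification of} (A3). Let $\lambda$ be an $h'$-functional on $N'$. We write $\lambda(u'_k)$ and $\lambda(q^o_{kl})$ for its values at the grades $-\ell'e_k$ and $o-se_k-se_l$, which have height less than $h'$. Suppose $\sum_k\lambda(u_k')\neq 0$. For each $o\in\mathcal O$, antisymmetry gives
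\[\sum_k\Bigl(\lambda(u_k')+\sum_{l\neq k}\lambda(q^o_{kl})\Bigr)=\sum_k\lambda(u_k')\neq 0.\]
Choose $k$ for which the expression in parentheses is non-zero, and let $c=c(o,k)$. The pullback of $\lambda$ along $\psi_c$ then satisfies the hypothesis of (A3) for $N$, so it fails at $m$ or more grades. By (A1), these grades are at least $-\ell\one$. Hence $\lambda$ fails at $m$ or more grades $z\geq Dc-\ell\one$. These have height $h'\leq-D$, so by Lemma~\ref{lem:share}(c), the grades obtained from different $o$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
For $n\geq d-1$, we define recursively an amplifier of dimension at most $n$, whose gain we call $m_n$. Let $L=\lfloor(n/2\kappa)^{1/(d-1)}\rfloor$. If $L<d$, then $n$ is bounded, and we take $U_1$. Otherwise, let $n'=L^{d-2}$ and apply Proposition~\ref{prop:step} to the amplifier for $n'$. The result has dimension at most $2\kappa L^{d-1}\leq n$. Since $m_n\geq L^{d-1}m_{n'}/(d-1)!$ and $Ln'=L^{d-1}\geq n/(2^d\kappa)$, we have
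\[\frac{m_n}{n^{d-1}}\ \geq\ \frac{1}{(d-1)!\,(2^d\kappa)^{d-1}}\cdot\frac{m_{n'}}{(n')^{d-1}}.\]
As $n'\leq n^{(d-2)/(d-1)}$, the recursion has depth $O(\log\log n)$. Therefore $m_n\geq n^{d-1}/(\log n)^{O(1)}$.

Now apply Proposition~\ref{prop:dense} with $r=n$, followed by Lemma~\ref{lem:model}. We obtain a complex of size $O(n)$, and every minimal presentation of its homology has at least $nm_n$ non-zero entries. Rescaling $n$ by a constant finishes the proof.
\end{proof}

\subsection{Realization by Simplicial Filtrations}
The models used above may be dense. To obtain small simplicial complexes we need sparse ones, and for this we keep $L$ bounded.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Fix $L$. Starting from $U_1$, apply Proposition~\ref{prop:step} $k$ times with this value of $L$. We keep track of a model $\mathsf A$ of the quotient $A=N/U_\ell$. Suppose it has $a$ columns and $b$ non-zero entries. Let $\mathsf B$ be a model of $B$ with $O(L)$ rows and columns.

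Stack the matrices $\mathsf A\otimes\mathrm{Id}$ and $\mathrm{Id}\otimes\mathsf B$, and give the column formed from columns with labels $z$ and $z'$ the label $z+Dz'$. This is a model of $A\otimes B$, filtered as in Lemma~\ref{lem:share}. To check the $i^{\mathrm{th}}$ filtration, extend bases of $A$ and $B$ compatible with it to compatible bases of the two ambient spaces, and take tensor products. Adding unknowns for $V^C$ and the equations \eqref{eq:W} gives a model of $W$. Lemma~\ref{lem:model} then gives a model of $N'/U_{\ell'}=(T/U_{\ell'})\rtimes W$. These two steps add $O_L(1)$ unknowns and equations. So the new model satisfies
\[a'\leq\kappa'La+O_L(1),\qquad b'\leq\kappa'Lb+O_L(a+1),\]
where $\kappa'\geq 2$ is an integer depending only on $d$.

After $k$ steps, both $a$ and $b$ are $O_L(r)$, where $r=(2\kappa'L)^k$. The gain is at least $(L^{d-1}/(d-1)!)^k$. This is at least $r^{d-1-\varepsilon}$ if $L$ is large enough in terms of $d$ and $\varepsilon$.

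Apply Proposition~\ref{prop:dense} with this $r$. In the model of $N^*=T\rtimes_{\phi\theta}A$ given by Lemma~\ref{lem:model}, use the basis $p_1,\ldots,p_r,t_3$ for the third filtration and $p_1,\ldots,p_r,t_2$ for the others. Introduce the $O(1)$ coordinates of the vectors $\theta_iw\in U_\ell$ as extra unknowns with sufficiently low labels. The model then has $O_L(r)$ columns and non-zero entries. Delete its zero rows.

Finally, we realize this matrix topologically, in the manner of Edelsbrunner and Parsa \cite{EP}. Let $K=\Z/p\Z$. Take a wedge of triangle boundaries, one for each row, entering at a sufficiently low grade. For each column, attach a disc along a closed edge path which winds around each circle as many times as the corresponding entry, taken in $\{0,\ldots,p-1\}$. For a zero column, attach a sphere. Using a collar of new vertices and a cone point, triangulate each disc with a number of simplices linear in the length of its path. Let the new simplices enter at the label of the column.

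By cellular homology, the second homology module of this filtration is $N^*$. There are $O_{L,p}(r)$ simplices, and every minimal presentation has at least $r^{d-\varepsilon}$ non-zero entries. Consecutive values of $r$ differ by a constant factor, so we can choose $k$ such that there are at most $n$ simplices and $r=\Omega(n)$.
\end{proof}

\section{Discussion}\label{sec:discussion}
For $d\geq 4$, the worst-case cost of a minimal presentation is, up to a polylogarithmic factor, the cost of writing it down. Faster linear algebra therefore cannot lower the exponent, in contrast to the case $d=2$.

Two gaps remain when only the matrix is requested, without representative cycles. For $d\geq 4$, we do not know whether the polylogarithmic loss in Theorem~\ref{thm:lower}(i) is necessary; it comes from losing a constant factor at each of $O(\log\log n)$ stages. For $d=3$, the last step in the proof of Lemma~\ref{lem:split} fails, and we do not claim that $O(n^3)$ is optimal for the matrix alone.

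We have not implemented the algorithm. As described, it visits every point of the grid, so a practical version would need to skip the regions where nothing changes, as is done in \cite{KR,DV}. It would also be interesting to know how many non-zero entries are needed in the higher differentials of a minimal resolution.

\end{document}
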